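\documentclass[12pt, a4paper]{amsart}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[An elementary gap estimate for horoconvex domains]
{An elementary proof of the fundamental gap upper bound for horoconvex
domains in $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen, Stancu and Wei proved that the fundamental gap of a horoconvex domain
of diameter $D\ge 4\ln 2$ in $\mathbb H^n$ is at most $C(n)/D^3$. We derive
their theorem from the min-max principle and three short computations. The
proof avoids the theorems of Benguria--Linde, Borisenko--Miquel and Savo used
in the original argument, and it applies equally to the higher eigenvalues.
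\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of the
Laplacian on a bounded domain of diameter $D$. The fundamental gap
$\lambda_2-\lambda_1$ is at least $3\pi^2/D^2$ when the domain is convex and
lies in $\mathbb R^n$ \cite{AC} or in $\mathbb S^n$ \cite{SWW,HW,DSW}. In
$\mathbb H^n$, convex domains of any prescribed diameter can have arbitrarily
small gap \cite{BCNSWW}. Nguyen, Stancu and Wei discovered that a lower bound
of order $D^{-2}$ fails even for horoconvex domains, those supported by a
horoball at each boundary point.

\begin{theorem}[{\cite[Theorem 1.1]{NSW}}]\label{thm:main}
Let $n\ge2$. There is a constant $C(n)$ such that, if
$\Omega\subset\mathbb H^n$ is a horoconvex domain of diameter $D\ge4\ln2$, then
\[
\lambda_2(\Omega)-\lambda_1(\Omega)\le\frac{C(n)}{D^3}.
\]
Consequently $D^2(\lambda_2-\lambda_1)\to0$ as $D\to\infty$.
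\end{theorem}

We give a short, self-contained proof, which yields the following explicit
form. Throughout, $\mu_j$ is the $j$-th Dirichlet eigenvalue of the Euclidean
unit ball in $\mathbb R^{n-1}$.

\begin{theorem}\label{thm:explicit}
If $\Omega\subset\mathbb H^n$, $n\ge2$, is a horoconvex domain of diameter
$D>2$, then for every $j\ge2$,
\[
\lambda_j(\Omega)-\lambda_1(\Omega)\le\frac{64\pi^2(1+\mu_j)}{(D-2)^3}.
\]
\end{theorem}

The proof in \cite{NSW} passes from $\Omega$ to a ball with the same first
eigenvalue by means of Benguria and Linde's hyperbolic
Payne--P\'olya--Weinberger inequality \cite{BL}, a deep rearrangement theorem.
It also uses their identification of the second eigenfunction of a ball, Savo's
lower bound for the first eigenvalue of a ball \cite{Savo}, and Borisenko and
Miquel's comparison of inradius and circumradius \cite{BM}. We use none of
these results.

Later work has concentrated on lower bounds. Khan and Tuerkoen \cite{KT} found
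one depending only on $n$ and $D$. Dai, Ennis, Nguyen and Wei \cite{DENW} and
Park \cite{Park} showed that $D^{-3}$ is the correct order for large $D$. Park
obtains asymptotic expansions of $\lambda_1$ and $\lambda_2$, which also give
the upper bound for large $D$, through a much longer analysis. The argument
closest to ours is \cite[Proposition 1]{DENW}. There, domain monotonicity for
the inscribed and circumscribed balls is combined with \cite{BM} and known
asymptotics for balls to bound the gap from below when $n=2,3$.

We use that comparison in the opposite direction, and we prove what it requires
directly. Sections \ref{sec:lower} and \ref{sec:upper} show that, for fixed
$j$, the $j$-th eigenvalue of a large ball of radius $R$ is
$(n-1)^2/4+\pi^2/R^2+O(R^{-3})$. A bounded change of $R$ affects only the error
term. In Section \ref{sec:horo}, one linear identity for the midpoint of a
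diameter places $\Omega$ between balls of radii $D/2\pm\ln2$, and both theorems
follow. The price of avoiding \cite{BL} is that we need the outer ball as well
as the inner one, but the same identity supplies both.

\section{A Lower Bound for the First Eigenvalue of Balls}\label{sec:lower}

From now on $a=(n-1)/2$, and $B_R$ is an open geodesic ball of radius $R$ in
$\mathbb H^n$. Domains are bounded and open; a compact domain is identified
with its interior. The only spectral tool we need is the min-max principle
\begin{equation}\label{eq:minmax}
\lambda_j(\Omega)=\min_{\substack{E\subset H^1_0(\Omega)\\ \dim E=j}}\
\max_{u\in E\setminus\{0\}}\frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2}.
\end{equation}
It shows in particular that enlarging a domain cannot increase $\lambda_j$.

\begin{lemma}\label{lem:lower}
For every $R>0$,
\[
\lambda_1(B_R)\ge a^2+\frac{\pi^2}{(R+1/a)^2}.
\]
\end{lemma}

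This refines McKean's bound $\lambda_1\ge a^2$ \cite{McKean}. It is a slightly
sharper form of Savo's bound $a^2+\pi^2/R^2-2\pi^2/(aR^3)$
\cite[Theorem 5.6]{Savo}. The proof is the standard completion of a square that
underlies the vector field form of Barta's inequality, see
\cite{BessaMontenegro}.

\begin{proof}
Put $k=\pi/(R+1/a)$ and
\[
h(t)=a-k\cot\bigl(k(t+1/a)\bigr),\qquad 0\le t<R.
\]
Then $h'=k^2+(a-h)^2$, and $h>0$ because $\cot x<1/x$ on $(0,\pi)$. The polar
volume density $J=\sinh^{n-1}t$ satisfies $J(0)=0$ and $J'\ge2aJ$. Hence
\[
(hJ)'-h^2J\ge(h'+2ah-h^2)J=(a^2+k^2)J.
\]
Let $u\in C_c^\infty(B_R)$. On each ray from the center, $hJu^2$ vanishes at
$t=0$ and near $t=R$, so integration by parts gives
\[
\int_0^R(u')^2J\,dt
=\int_0^R(u'+hu)^2J\,dt+\int_0^R\bigl((hJ)'-h^2J\bigr)u^2\,dt
\ge(a^2+k^2)\int_0^Ru^2J\,dt.
\]
Integrate over all directions and use $|\nabla u|\ge|u'|$.
\end{proof}

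\section{An Upper Bound for the Higher Eigenvalues of Balls}\label{sec:upper}

As in \cite[Section 3]{NSW}, we test with a sine and obtain the cubic error
from $|\sin x|\le|x|$. The exponentially damped sine below is a familiar radial
test function, see for instance \cite{Jin}. We use it in horospherical
coordinates instead of polar ones. The integrals then have no singularity, and
no information about the eigenfunctions of $B_R$ is needed.

\begin{lemma}\label{lem:upper}
For all $L,\delta>0$ and $j\ge1$,
\[
\lambda_j(B_{L+\delta})\le a^2+\frac{\pi^2}{L^2}
+\frac{\mu_j}{\delta^2}\min\Bigl\{1,\frac{\pi^2}{2L^3}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Write $\mathbb H^n=\mathbb R\times\mathbb R^{n-1}$ with metric
$ds^2+e^{2s}|dx|^2$ and volume element $e^{2as}\,ds\,dx$. The coordinate path
from $(0,0)$ to $(0,x)$ to $(s,x)$ has length $|x|+|s|$. So the ball
$B_{L+\delta}$ centered at $(0,0)$ contains the cylinder
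$(0,L)\times\{|x|<\delta\}$. On this cylinder consider
\[
u=e^{-as}v(s)\phi(x),\qquad v(s)=\sqrt{2/L}\,\sin(\pi s/L),
\]
where $\phi$ ranges over the span of the first $j$ Dirichlet eigenfunctions of
the Euclidean ball $\{|x|<\delta\}$. Extended by zero, these functions form a
$j$-dimensional subspace of $H^1_0(B_{L+\delta})$. If $\int\phi^2\,dx=1$, then
$\int u^2=1$ and
\[
\int|\nabla u|^2=\int_0^L(v'-av)^2\,ds
+\int|\nabla_x\phi|^2\,dx\int_0^Le^{-2s}v^2\,ds.
\]
On the right, the first integral equals $a^2+\pi^2/L^2$, since
$\int_0^Lvv'\,ds=0$. The second is at most $\mu_j/\delta^2$. The third is at
most $\int_0^Lv^2\,ds=1$, and also at most
\[
\frac{2\pi^2}{L^3}\int_0^\infty s^2e^{-2s}\,ds=\frac{\pi^2}{2L^3}.
\]
Now apply \eqref{eq:minmax}.
\end{proof}

\section{From Balls to Horoconvex Domains}\label{sec:horo}

We take the same notion of horoconvexity as \cite{NSW}. No smoothness of the
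boundary is assumed.

\begin{definition}
A domain $\Omega\subset\mathbb H^n$ is \emph{horoconvex} if each
$z\in\partial\Omega$ lies on the boundary of a closed horoball containing
$\Omega$.
\end{definition}

Such a domain is convex. Indeed, it lies in the interior of each of these
horoballs, and open horoballs are convex, so a segment joining two points of
$\Omega$ cannot meet $\partial\Omega$.

We work in the hyperboloid model
\[
\mathbb H^n=\{x\in\mathbb R^{n+1}:\langle x,x\rangle=1,\ x_0>0\},\qquad
\langle x,y\rangle=x_0y_0-x_1y_1-\dots-x_ny_n.
\]
Here $\cosh d(x,y)=\langle x,y\rangle$, and the closed horoballs are the sets
$\{x:\langle x,\xi\rangle\le1\}$, where $\xi=\xi_0(1,\omega)$ with $\xi_0>0$
and $\omega\in\mathbb S^{n-1}$.

The next lemma takes the place of \cite[Theorem 1]{BM}. Comparable inclusions
about the circumcenter appear in \cite[Section 3]{DENW} and
\cite[Section 2]{Park}. Centering at the midpoint of a diameter lets us work
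with just two points of $\overline\Omega$.

\begin{lemma}\label{lem:balls}
Let $\Omega$ be a horoconvex domain of diameter $D>2\ln2$. Let $o$ be the
midpoint of two points $p,q\in\overline\Omega$ with $d(p,q)=D$. Then
\[
B_{D/2-\ln2}(o)\subset\Omega\subset B_{D/2+\ln2}(o).
\]
\end{lemma}

\begin{proof}
After an isometry, $o=(1,0,\dots,0)$ and
$p,q=(\cosh\frac D2,\pm\sinh\frac D2,0,\dots,0)$. Thus
\begin{equation}\label{eq:midpoint}
p+q=2\cosh(D/2)\,o.
\end{equation}
Write points of $\mathbb H^n$ as $z=(\cosh t,\theta\sinh t)$, with $t=d(o,z)$
and $\theta\in\mathbb S^{n-1}$.

If $z\in\Omega$, then $\langle p,z\rangle$ and $\langle q,z\rangle$ are at most
$\cosh D$. Pairing \eqref{eq:midpoint} with $z$ gives
\[
\frac{e^t}{2}<\cosh t\le\frac{\cosh D}{\cosh(D/2)}\le e^{D/2},
\]
which is the outer inclusion.

If $z\in\partial\Omega$, choose $\xi=\xi_0(1,\omega)$ with
$\langle z,\xi\rangle=1$ and $\langle\,\cdot\,,\xi\rangle\le1$ on
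$\overline\Omega$. Pairing \eqref{eq:midpoint} with $\xi$ gives
$\xi_0\cosh(D/2)\le1$, so
\[
1=\xi_0\bigl(\cosh t-(\theta\cdot\omega)\sinh t\bigr)
\le\frac{e^t}{\cosh(D/2)}<2e^{t-D/2}.
\]
Hence $B_{D/2-\ln2}(o)$ is disjoint from $\partial\Omega$. This ball is
connected, and it meets $\Omega$ because $o\in\overline\Omega$ by convexity. It
therefore lies in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:explicit} and \ref{thm:main}]
Let $L=D/2-1>0$. Since $\ln2<3/4$, Lemma \ref{lem:balls} gives
$B_{L+1/4}(o)\subset\Omega\subset B_{L+2}(o)$. Apply Lemma \ref{lem:upper} with
$\delta=1/4$ to the inner ball and Lemma \ref{lem:lower} to the outer ball. As
$1/a\le2$, we get
\begin{align*}
\lambda_j(\Omega)-\lambda_1(\Omega)
&\le\lambda_j(B_{L+1/4})-\lambda_1(B_{L+2})\\
&\le\frac{\pi^2}{L^2}-\frac{\pi^2}{(L+4)^2}+\frac{8\pi^2\mu_j}{L^3}
\le\frac{8\pi^2(1+\mu_j)}{L^3}.
\end{align*}
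This is Theorem \ref{thm:explicit}. If $D\ge4\ln2$, then $D>8/3$ and so
$D-2>D/4$. Theorem \ref{thm:main} follows with $C(n)=2^{12}\pi^2(1+\mu_2)$.
\end{proof}

\section*{Appendix: Balls of Small Radius}

For balls, \cite[Theorem 1.2]{NSW} asserts a bound
$\lambda_2(B_R)-\lambda_1(B_R)\le C(n)/R^3$ with no restriction on $R$. This
also follows from the estimates above. For $R\ge2$ it is a case of Theorem
\ref{thm:main}. For $R<2$, Lemma \ref{lem:lower} and Lemma \ref{lem:upper} with
$L=\delta=R/2$ give
\[
\lambda_2(B_R)-\lambda_1(B_R)\le\frac{4(\pi^2+\mu_2)}{R^2}
\le\frac{8(\pi^2+\mu_2)}{R^3}.
\]

\begin{thebibliography}{99}

\bibitem{AC} B.~Andrews and J.~Clutterbuck,
\emph{Proof of the fundamental gap conjecture},
J. Amer. Math. Soc. \textbf{24} (2011), 899--916.

\bibitem{BL} R.~D. Benguria and H.~Linde,
\emph{A second eigenvalue bound for the Dirichlet Laplacian in hyperbolic
space}, Duke Math. J. \textbf{140} (2007), 245--279.

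\bibitem{BessaMontenegro} G.~P. Bessa and J.~F. Montenegro,
\emph{An extension of Barta's theorem and geometric applications},
arXiv:math/0308099.

\bibitem{BM} A.~A. Borisenko and V.~Miquel,
\emph{Total curvatures of convex hypersurfaces in hyperbolic space},
Illinois J. Math. \textbf{43} (1999), 61--78.

\bibitem{BCNSWW} T.~Bourni, J.~Clutterbuck, X.~H. Nguyen, A.~Stancu, G.~Wei and
V.-M. Wheeler,
\emph{The vanishing of the fundamental gap of convex domains in $\mathbb H^n$},
arXiv:2005.11784.

\bibitem{DENW} X.~Dai, J.~M. Ennis, X.~H. Nguyen and G.~Wei,
\emph{A large-diameter fundamental-gap lower bound for horoconvex domains},
arXiv:2606.12745.

\bibitem{DSW} X.~Dai, S.~Seto and G.~Wei,
\emph{Fundamental gap estimate for convex domains on sphere---the case $n=2$},
Comm. Anal. Geom. \textbf{29} (2021).

\bibitem{HW} C.~He and G.~Wei,
\emph{Fundamental gap of convex domains in the spheres} (with an appendix by
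Q.~S. Zhang), Amer. J. Math. \textbf{142} (2020).

\bibitem{Jin} X.~Jin,
\emph{Asymptotic behavior of the first Dirichlet eigenvalue of AHE manifolds},
arXiv:2307.16439.

\bibitem{KT} G.~Khan and M.~Tuerkoen,
\emph{Spectral gap estimates on conformally flat manifolds},
arXiv:2404.15645.

\bibitem{McKean} H.~P. McKean,
\emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative
curvature}, J. Differential Geom. \textbf{4} (1970), 359--366.

\bibitem{NSW} X.~H. Nguyen, A.~Stancu and G.~Wei,
\emph{The fundamental gap of horoconvex domains in $\mathbb H^n$},
arXiv:2101.10176.

\bibitem{Park} S.~Park,
\emph{Effective angular asymptotics and the sharp $D^{-3}$ horoconvex gap
scale}, arXiv:2606.10416.

\bibitem{Savo} A.~Savo,
\emph{On the lowest eigenvalue of the Hodge Laplacian on compact, negatively
curved domains}, Ann. Global Anal. Geom. \textbf{35} (2009), 39--62.

\bibitem{SWW} S.~Seto, L.~Wang and G.~Wei,
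\emph{Sharp fundamental gap estimate on convex domains of sphere},
J. Differential Geom. \textbf{112} (2019), 347--389.

\end{thebibliography}

\end{document}
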